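# A short proof of the decay rate for non-interactive correlation distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel, O'Donnell, Regev, Steif and Sudakov proved that $k$ players holding noisy copies of a random string can agree on a fair bit with optimal probability $k^{1-1/\rho^2+o(1)}$. We give a self-contained proof of about one page. Noise shrinks the largest logarithmic ratio across an edge of the cube by a factor $\rho$, and this forces the maximizer of a negative moment to be constant. The proof needs no induction on the dimension, log-Sobolev inequality or isoperimetric estimate. In a separate supplement, a related extremal argument shows that majority is optimal up to a constant factor.

## 1. Introduction

Fix $0<\rho\le1$ and let $X$ be uniform on $\Omega=\{-1,1\}^n$. A *noisy copy* of $X$ is obtained by flipping each bit independently with probability $(1-\rho)/2$. Each of $k$ players receives a noisy copy $Y^j$, independently given $X$. Player $j$ outputs $f_j(Y^j)$, where $f_j:\Omega\to\{-1,1\}$ has mean zero. Put

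$$M_k=\sup_{n,\,f_1,\dots,f_k}\mathbb P\big[f_1(Y^1)=\dots=f_k(Y^k)\big].$$

Let $\Gamma_k$ be the limit of the agreement probability when all players use majority and $n\to\infty$ through odd values. We prove the main theorem of [1] (Theorem 4.1 in the arXiv version).

**Theorem 1.** *Let $\nu=\rho^{-2}-1$. There are $c,C>0$, depending only on $\rho$, such that for all large $k$,*

$$\frac{c\,k^{-\nu}}{\sqrt{\log k}}\ \le\ \Gamma_k\ \le\ M_k\ \le\ k^{-\nu}e^{C\sqrt{\log k}}.$$

*In particular $M_k=k^{-\nu+o(1)}$, and majority attains this rate.*

The players may use different functions, and the factor $e^{O(\sqrt{\log k})}$ is the same as the one obtained in [1].

### Earlier proofs

Mossel and O'Donnell [2] introduced the $k$-player problem and gave a polynomial lower bound. The upper bound in [1] starts from Borell's reverse hypercontractive inequality [3]. That inequality is proved on two points by comparing binomial series, extended to negative exponents by duality, and tensorized by the reverse Minkowski inequality. The reverse Hölder inequality then gives a two-function form. An optimization turns this into an isoperimetric inequality, which is applied to a level set.

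Other routes to Borell's inequality are known. Mossel, Oleszkiewicz and Sen [4] derive it from log-Sobolev inequalities through a comparison of Dirichlet forms. The two-function form is treated in [5, Exercise 10.6]. Farhangi [6, Appendix A.2] gives an elementary proof of its diagonal case, starting from a two-point inequality proved by calculus. I know of no proof of Theorem 1 that avoids both tensorization and log-Sobolev inequalities.

### What is new

We replace this whole chain by two short lemmas, both proved directly in dimension $n$.

As a statement, Lemma 2 is a case of Borell's inequality. What is new, to my knowledge, is its proof, which uses only the first-order condition at a maximum. The upper bound follows from it by a pointwise estimate. The proof also explains the exponent. The first-order condition contains two applications of the noise operator and one power $-(q+1)$, so the threshold is $\rho^2(q+1)=1$, that is, $q=\nu$.

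The ingredients have precedents. For $n=1$, Lemma 1 is Birkhoff's contraction estimate [7] for a $2\times2$ matrix. Gautier, Hein and Tudisco [8] apply Birkhoff's theorem to the critical points of matrix norms. Caputo, Münch and Salez [9] prove entropy contraction by bounding the Lipschitz constant of the logarithm of an optimizer. The reduction to one player's function is standard; see [10, Proposition 3.1]. No result of these papers is assumed.

Section 2 is the complete proof of Theorem 1. Section 3 is an independent supplement proving a new bound, $M_k=O(\Gamma_k)$.

## 2. Proof of Theorem 1

If $\rho=1$, then $M_k=\Gamma_k=1$. Assume from now on that $\rho<1$. The mean of $g$ at a noisy copy of $x$ is

$$Tg(x)=\sum_{y\in\Omega}g(y)\prod_{i=1}^n\frac{1+\rho x_iy_i}{2}.$$

The matrix $T$ is symmetric, its entries are positive, and $T1=1$. Expectations of functions on $\Omega$ refer to the uniform measure.

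For $g>0$, let $L(g)$ be the maximum of $|\log(g(x)/g(x'))|$ over pairs $x,x'$ that differ in one coordinate. Then $L(cg^r)=|r|L(g)$ for $c>0$ and real $r$. Also, $L(g)=0$ only if $g$ is constant.

**Lemma 1.** *For every $g>0$, $\;L(Tg)\le\rho L(g)$.*

*Proof.* Let $x,x'$ differ only in coordinate $i$, and let $Y$ be a noisy copy of $x$. Let $a$ and $b$ be the means of $g(Y)$ given $Y_i=x_i$ and given $Y_i=x_i'$, respectively. They average values of $g$ at neighbouring points with the same weights, so $|\log(a/b)|\le L(g)$.

Write $a=m(1+t)$ and $b=m(1-t)$, with $|t|<1$. Then $Tg(x)=m(1+\rho t)$ and $Tg(x')=m(1-\rho t)$. Since $\log\frac{1+t}{1-t}=2(t+t^3/3+t^5/5+\cdots)$,

$$\left|\log\frac{1+\rho t}{1-\rho t}\right|\le\rho\left|\log\frac{1+t}{1-t}\right|\le\rho L(g).\qquad\square$$

**Lemma 2.** *Let $q>0$ and $s>1$ satisfy $\rho^2(q+1)s<s-1$. If $w\ge0$ and $\mathbb Ew=1$, then*

$$F(w):=\mathbb E\big[(T(w^s))^{-q}\big]\le1.$$

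*Proof.* These functions $w$ form a compact simplex. On it $T(w^s)>0$, so $F$ is continuously differentiable. Let $w$ maximize $F$. Since $T$ is symmetric,

$$\frac{\partial F}{\partial w(y)}=-2^{-n}qs\,H(y),\qquad\text{where}\quad H=w^{s-1}\cdot T\big[(T(w^s))^{-q-1}\big].$$

Note that $H(y)>0$ exactly when $w(y)>0$.

If $w(y)>0$, moving a little mass from $y$ to any other point $z$ cannot increase $F$. Hence $H(z)\ge H(y)>0$. So $w$ is positive everywhere, the inequality $H(z)\ge H(y)$ holds for all pairs, and $H$ is constant. Applying Lemma 1 twice gives

$$(s-1)L(w)=L\Big(T\big[(T(w^s))^{-q-1}\big]\Big)\le\rho(q+1)\,L\big(T(w^s)\big)\le\rho^2(q+1)s\,L(w).$$

By hypothesis this forces $L(w)=0$. Thus $w\equiv1$, and the maximum is $1$. $\square$

**The upper bound.** Let $q,s$ be as in Lemma 2, and fix $b\in\{-1,1\}$. Let $h_j=T\mathbf 1_{\{f_j\ne b\}}$. Lemma 2 with $w=2\cdot\mathbf 1_{\{f_j\ne b\}}$ gives $\mathbb Eh_j^{-q}\le2^{sq}$. By conditional independence and the AM–GM inequality,

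$$\mathbb P[\text{all players output }b]=\mathbb E\prod_{j=1}^k(1-h_j)\le\frac1k\sum_{j=1}^k\mathbb E(1-h_j)^k.\tag{1}$$

For $0<h\le1$ we have $(1-h)^k\le e^{-kh}\le(q/k)^qh^{-q}$, because $e^{kh/q}\ge kh/q$. Summing over the two values of $b$ yields

$$M_k\le2\left(\frac{2^sq}{k}\right)^q.$$

Take $s=\sqrt{\log k}$ and $q=\nu-(\nu+2)/s$. For large $k$ these are admissible, since

$$\rho^2(q+1)s=s-\frac{\nu+2}{\nu+1}<s-1.$$

They give $M_k\le k^{-\nu}e^{C\sqrt{\log k}}$.

**The lower bound.** As in [1, 2], we use the central limit theorem. Put $\sigma=\sqrt{1-\rho^2}=\rho\sqrt\nu$. Let $Z_0,\dots,Z_k$ be independent standard normal variables, with density $\phi$.

The vectors $(Y_i^1,\dots,Y_i^k)$, $i\le n$, are i.i.d. and centred, with variances $1$ and covariances $\rho^2$. Their normalized sum therefore converges in law to $(\rho Z_0+\sigma Z_j)_{j=1}^k$. Hence

$$M_k\ge\Gamma_k=2\,\mathbb P[\rho Z_0+\sigma Z_j>0\text{ for }j=1,\dots,k].\tag{2}$$

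Let $t=\sqrt{2\log k}$. Since $\mathbb P[Z_j\le-t]\le\frac12e^{-t^2/2}=\frac1{2k}$, all of $Z_1,\dots,Z_k$ exceed $-t$ with probability at least $1/2$. If also $Z_0>\sqrt\nu\,t$, the event in (2) occurs. Thus

$$\Gamma_k\ge\mathbb P[Z_0>\sqrt\nu\,t]\ge\frac1t\,\phi\Big(\sqrt\nu\,t+\frac1t\Big)\ge\frac{c\,k^{-\nu}}{\sqrt{\log k}}.$$

This completes the proof of Theorem 1. $\blacksquare$

## 3. Supplement: majority is optimal up to a constant

Section 7 of [1] asks for the best bound on $M_k/\Gamma_k$, which is shown there to be $k^{o(1)}$. Studying an extremizer again, we show that this ratio is bounded. We do not settle the further question of whether it tends to $1$.

**Theorem 2.** *For each $\rho\in(0,1)$ there is $C_\rho$ such that $M_k\le C_\rho\Gamma_k$ for all $k\ge2$.*

Let $\Phi$ be the standard normal distribution function, and let $(Z,Z')$ be a standard normal pair with correlation $-\rho$. Define the continuous function

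$$J(a,b)=\mathbb P[Z\le\Phi^{-1}(a),\ Z'\le\Phi^{-1}(b)],\qquad a,b\in[0,1].$$

Conditioning on $Z$ or on $Z'$ shows that at $(a,b)=(\Phi(\sigma u),\Phi(\sigma v))$,

$$\partial_aJ=\Phi(v+\rho u),\qquad\partial_bJ=\Phi(u+\rho v).\tag{3}$$

De, Mossel and Neeman [11] used such Gaussian quadrant probabilities in an induction on the cube, with error terms. We show that no error term is needed when one function is uniformly small.

**Lemma 3.** *There is $\varepsilon=\varepsilon(\rho)\in(0,1)$ with the following property. For all $n$, all $f:\Omega\to[0,\varepsilon]$ and all $g:\Omega\to[0,1]$,*

$$\mathbb EJ(f(X),g(Y))\ge J(\mathbb Ef,\mathbb Eg),$$

*where $Y$ is a noisy copy of $X$.*

*Proof.* Averaging out one coordinate at a time preserves the ranges of $f$ and $g$, so it suffices to treat $n=1$. Suppose the inequality fails along a sequence $\varepsilon\to0$. All limits below refer to this sequence.

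By continuity, we may take counterexamples with values in $(0,1)$. Replace each by a pair minimizing the left side among pairs with the same means and with values in $[\min f,\max f]$ and $[\min g,\max g]$, respectively. Write the minimizer as

$$f(x)=\Phi(\sigma(u+\alpha x)),\qquad g(y)=\Phi(\sigma(v-\beta y)).$$

It is still a counterexample, so $(\alpha,\beta)\ne(0,0)$. Negating both $x$ and $y$ if necessary, we may assume that $\alpha>0$ or $\beta>0$.

*Step 1: first-order conditions.* Put

$$\xi=v+\rho u,\qquad\eta=u+\rho v,\qquad R=\frac{1+\rho}{1-\rho},\qquad D_t(z)=\Phi(t+z)-\Phi(t-z).$$

The function $D_t=D_{-t}$ is odd and strictly increasing. By (3),

$$\mathbb E[\partial_aJ\mid X=1]-\mathbb E[\partial_aJ\mid X=-1]=\tfrac{1-\rho}{2}\big(D_\xi(\beta+\rho\alpha)-R\,D_\xi(\beta-\rho\alpha)\big).$$

If $\alpha>0$, this is at most $0$, since moving the two values of $f$ towards each other cannot lower the objective. As $D_\xi$ is strictly increasing and $R>1$, it follows that $D_\xi(\beta-\rho\alpha)>0$, so $\beta>\rho\alpha>0$. If $\beta>0$, the same argument applies to $g$ and gives $\alpha>\rho\beta>0$. So both arguments apply, and

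$$\beta>\rho\alpha>0,\quad\alpha>\rho\beta>0,\qquad\frac{D_\xi(\beta+\rho\alpha)}{D_\xi(\beta-\rho\alpha)}\le R,\quad\frac{D_\eta(\alpha+\rho\beta)}{D_\eta(\alpha-\rho\beta)}\le R.\tag{4}$$

*Step 2: $\alpha$ and $\beta$ are small.* Since $f(1)\le\varepsilon$, we have $u+\alpha\to-\infty$. Using $\eta-\rho\xi=\sigma^2u$,

$$\big(|\eta|-(\alpha-\rho\beta)\big)+\rho\big(|\xi|-(\beta-\rho\alpha)\big)\ge-\sigma^2(u+\alpha)\to\infty.$$

Along a subsequence, one of the two terms on the left tends to infinity. From now on we use only this fact and (4), which is symmetric under $(\eta,\alpha)\leftrightarrow(\xi,\beta)$. We may therefore assume that $\lambda:=|\eta|-(\alpha-\rho\beta)\to\infty$.

Now $D_\eta(\alpha-\rho\beta)$ is the Gaussian measure of an interval with left endpoint $\lambda$. The interval for $D_\eta(\alpha+\rho\beta)$ contains its translate by $-d$, where $d=\min(1,2\rho\beta)$. For $z\ge\lambda$ we have $\phi(z-d)\ge e^{\lambda d-1/2}\phi(z)$. So (4) gives $e^{\lambda d-1/2}\le R$, and hence $\lambda\beta=O(1)$. Since $\alpha<\beta/\rho$ and $\lambda\le|\eta|\le\lambda+\alpha$, we obtain

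$$\alpha,\beta\to0,\qquad|\eta|\to\infty,\qquad|\eta|\alpha=O(1).\tag{5}$$

*Step 3: a contradiction.* A change of variables gives

$$D_t(z)=2\phi(t)\,z\,e^{-z^2/2}Q_t(z),\qquad Q_t(z)=\int_0^1\cosh(tzr)\,e^{z^2(1-r^2)/2}\,dr.$$

Here $Q_t$ is a power series in $z^2$ with nonnegative coefficients, and its $z^2$ coefficient is at least $t^2/6$. Put

$$\Delta=4\rho\alpha\beta=(\alpha+\rho\beta)^2-(\alpha-\rho\beta)^2=(\beta+\rho\alpha)^2-(\beta-\rho\alpha)^2.$$

By (5), $Q_\eta(\alpha-\rho\beta)$ is bounded. So for some fixed $\kappa>0$,

$$\frac{Q_\eta(\alpha+\rho\beta)}{Q_\eta(\alpha-\rho\beta)}\ge1+\kappa\eta^2\Delta,\qquad\frac{Q_\xi(\beta+\rho\alpha)}{Q_\xi(\beta-\rho\alpha)}\ge1.$$

Also,

$$\frac{(\beta+\rho\alpha)(\alpha+\rho\beta)}{(\beta-\rho\alpha)(\alpha-\rho\beta)}=\frac{(1+\rho)^2\alpha\beta+\rho(\alpha-\beta)^2}{(1-\rho)^2\alpha\beta-\rho(\alpha-\beta)^2}\ge R^2.$$

Multiplying the two ratios in (4) therefore gives $1+\kappa\eta^2\Delta\le e^\Delta$. This is impossible, since $\Delta>0$, $\Delta\to0$ and $|\eta|\to\infty$. $\square$

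*Proof of Theorem 2.* Let $B\subset\Omega$ have measure $1/2$. Put $h=T\mathbf 1_B$ and $\gamma=\mathbb P[Z'\le0\mid Z]=\Phi(\rho Z/\sigma)$.

For $\tau\in[0,1]$, apply Lemma 3 to $f=\varepsilon\mathbf 1_{\{h<\tau\}}$ and $g=\mathbf 1_B$, and write $a=\mathbb Ef$. Since $g$ takes only the values $0$ and $1$, we have $J(f(X),g(Y))=f(X)g(Y)$. Thus $\mathbb E[fh]\ge J(a,\frac12)$, and

$$\varepsilon\,\mathbb E(\tau-h)_+=\tau a-\mathbb E[fh]\le\mathbb E\big[(\tau-\gamma)\mathbf 1_{\{Z\le\Phi^{-1}(a)\}}\big]\le\mathbb E(\tau-\gamma)_+.$$

For $z\in[0,1]$ and $k\ge2$,

$$(1-z)^k=\int_0^1k(k-1)(1-\tau)^{k-2}(\tau-z)_+\,d\tau.$$

Integrating the previous inequality against this weight gives $\varepsilon\,\mathbb E(1-h)^k\le\mathbb E(1-\gamma)^k$. By (2), the right side equals $\Gamma_k/2$. Now (1) gives $M_k\le\Gamma_k/\varepsilon$. $\blacksquare$
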